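\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\zig}{zig}
\DeclareMathOperator{\rail}{rail}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Closed Triangular-Grid Billiards and Zigzags in Fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a cubic polyhedron, we view its zigzags as beams of light traveling in the dual triangulation, and we study them by means of their shorelines. The polyhedron is called tight if it has no closed straight band of hexagons. We prove that a tight fullerene has at most $15$ zigzags, which is sharp and confirms a conjecture arising from work of Deza, Dutour, and Fowler. For tight polyhedra with square and hexagonal faces, the maximum was known to be at most $9$ and was conjectured to be $8$; we show that it is $9$. We also prove that tight fullerenes exist in every size in which fullerenes exist, and that only finitely many tight fullerenes have no self-intersecting zigzag.
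\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Zigzags and Railroads}
Let $G$ be a cubic graph cellularly embedded in a closed oriented surface. A \dfn{zigzag} of $G$ is a closed walk that turns alternately left and right, considered up to starting point and direction. It is \dfn{simple} if it uses no edge twice. A \dfn{railroad} is a circuit of hexagonal faces in which each hexagon meets its two neighbors along opposite edges. We write $\zig(G)$ and $\rail(G)$ for the numbers of zigzags and railroads, and we call $G$ \dfn{tight} if $\rail(G)=0$. For $a\in\{3,4,5\}$, a \dfn{polyhedron $a_n$} is a $3$-connected cubic plane graph with $n$ vertices whose faces are $a$-gons and hexagons. The polyhedra $5_n$ are the \dfn{fullerenes}. By Euler's formula, a fullerene has $12$ pentagons, and a polyhedron $4_n$ has $6$ squares.

Zigzags in these polyhedra go back to Gr\"unbaum and Motzkin \cite{GM}. They were investigated systematically by Deza and Dutour \cite{DD} and by Deza, Dutour, and Fowler \cite{DDF}, and they are a main subject of the book \cite{DDS}. The two zigzags beside a railroad are parallel, and railroads can make $\zig(G)$ arbitrarily large. This leads to a basic extremal question: How many zigzags can a tight polyhedron have?

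For polyhedra $3_n$, the answer is $3$ (see \cite{DD}, and \cite{GL} for more recent work). The other two cases were left open. For fullerenes, computer searches found no tight example with more than $15$ zigzags \cite[Section~7]{DD}, and $15$ has been conjectured to be the maximum (see \cite{DDF,DDS}). The best earlier bound that we know is $30$, which holds because each side of each zigzag must touch a pentagon.

\begin{theorem}\label{thm:15}
If $G$ is a tight fullerene, then \[\zig(G)\leq 15.\]
\end{theorem}

The chiral icosahedral fullerene on $140$ vertices is tight and has $15$ zigzags \cite[Table~7]{DD}, so Theorem~\ref{thm:15} is sharp. For tight polyhedra $4_n$, Deza and Dutour proved the upper bound $9$. To our knowledge, no example with more than $8$ zigzags was known, and $8$ was conjectured to be the true maximum (see \cite{DD,DDS}). That conjecture is false.

\begin{theorem}\label{thm:9}
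For every integer $t\geq 0$, there is a tight polyhedron $4_n$ with $n=1226+3596t$ that has exactly $9$ zigzags.
\end{theorem}

Thus, the maximum numbers of zigzags in tight polyhedra $3_n$, $4_n$, and $5_n$ are $3$, $9$, and $15$.

Two more conjectures about tight fullerenes are recorded in \cite[Section~7]{DD}. The first is due to Deza, Dutour, and Fowler, and a short construction settles it.

\begin{theorem}\label{thm:exist}
For every even $n\geq 20$ with $n\neq 22$, there is a tight fullerene with $n$ vertices.
\end{theorem}

The second concerns tight fullerenes in which every zigzag is simple. There are nine of these with $n\leq 200$, and Deza and Dutour conjectured that there are no others. We do not prove this in full, but we show that the list is finite.

\begin{theorem}\label{thm:finite}
If $G$ is a tight fullerene all of whose zigzags are simple, then $G$ has at most $10^9$ vertices.
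\end{theorem}

Theorem~\ref{thm:15} is a special case of the next result, which places no restriction on the faces or the genus. Let
\[\mu(d)=\begin{cases} d/4 & \text{if $d$ is odd,}\\ d/4+\gcd(d,3)/2 & \text{if $d$ is even.}\end{cases}\]

\begin{theorem}\label{thm:general}
If $G$ is a cubic graph cellularly embedded in a closed oriented surface, and $p_d$ is the number of its $d$-gonal faces, then \[\zig(G)-\rail(G)\leq\sum_{d\neq 6}\mu(d)\,p_d.\]
\end{theorem}

\subsection{Billiards and Plabic Graphs}\label{subsec:billiards}
Defant and Jiradilok \cite{DJ} studied beams of light that travel between midpoints of edges in a polygon drawn in the triangular grid. These beams are the trips of a plabic graph in the sense of Postnikov \cite{Postnikov}. They bounded the number of trajectories by cutting the boundary into \emph{shorelines}, measuring how each shoreline turns, and comparing with the total turning, which is fixed. Zhu \cite{Zhu} later proved their conjectured sharp perimeter bound. We carry this point of view over to closed surfaces.

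Let $T$ be the triangulation dual to $G$, with each face realized as an equilateral triangle of side length $1$. A vertex of $T$ is \dfn{regular} if it has degree $6$ and \dfn{singular} otherwise. The surface is flat away from the singular vertices, as in Thurston's work \cite{Thurston}. A \dfn{midline} of a triangle is a segment joining the midpoints of two of its sides. A beam of light sent along a midline continues along midlines until it closes up, and we call the resulting closed geodesic a \dfn{trajectory}. The edges crossed by a trajectory are dual to the edges of a zigzag. This gives the following dictionary.
\begin{itemize}
\item Zigzags of $G$ correspond to trajectories in $T$.
\item Exactly two beams cross at the midpoint of each edge of $T$, and beams cross nowhere else. A zigzag is simple if and only if its trajectory does not cross itself.
\item Railroads of $G$ correspond to closed straight edge paths of $T$ all of whose vertices are regular.
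\end{itemize}
If $T$ consists of two copies of a grid polygon glued along the boundary, then its trajectories are unfoldings of the billiard trajectories of \cite{DJ}.

A closed surface has no boundary, so our shorelines are the edge paths that run beside a trajectory. Two further debts should be recorded. First, the Euler characteristic count in Section~\ref{sec:shore} is of the kind used to bound the number of cylinders in a translation surface; see Naveh \cite{Naveh}. Second, Section~\ref{sec:simple} is guided by the observation of Protasov \cite{Protasov} and of Akopyan and Petrunin \cite{AP} that a long simple closed geodesic on a convex surface bounds thin discs whose ends each have curvature about $\pi$. We do not use their theorems.

\subsection{Outline}
In Section~\ref{sec:shore}, we count shorelines to prove Theorems~\ref{thm:general} and~\ref{thm:15}. Section~\ref{sec:constructions} gives the constructions for Theorems~\ref{thm:9} and~\ref{thm:exist}. Section~\ref{sec:simple} combines Theorem~\ref{thm:15} with a turning argument to prove Theorem~\ref{thm:finite}. Section~\ref{sec:conclusion} lists some questions that remain.

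\section{Shorelines of a Trajectory}\label{sec:shore}

Let $G$ be as in Theorem~\ref{thm:general}, and let $T$ be its dual. A \dfn{dart} is a directed edge of $T$, and $\overline h$ denotes the reverse of the dart $h$. If $h_0,\ldots,h_{d-1}$ are the darts leaving a vertex, listed clockwise, then we set $\rho(h_i)=h_{i+3}$, with indices taken modulo $d$. A \dfn{shoreline} is a cycle of the permutation $h\mapsto\rho(\overline h)$. Thus, a shoreline keeps exactly three triangles on its left at each vertex it visits.

\begin{lemma}\label{lem:shore}
The number of shorelines is $2\zig(G)$.
\end{lemma}

\begin{proof}
Orient a trajectory. Each of its midlines is parallel to a side of the triangle containing it, and these sides lie alternately to the right and to the left of the beam. Turn the sides on the right into darts by directing them along the beam. Suppose $h$ is one of these darts and ends at $v$. The beam passes through three consecutive triangles around $v$, the first of which contains $h$. In the third, it is parallel to $\rho(\overline h)$. Hence, the darts on the right form a shoreline.

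Every dart arises from exactly one directed midline, so shorelines correspond bijectively to oriented trajectories. A geodesic cannot turn around and retrace itself, so the two orientations of a trajectory are distinct.
\end{proof}

We now assemble the shorelines into a new surface. Let $\Gamma$ be the graph with the same edges as $T$ whose vertices are the cycles of $\rho$, where each dart leaves the cycle that contains it. A vertex of $T$ of degree $d$ splits into $\gcd(d,3)$ vertices of $\Gamma$, each of degree $d/\gcd(d,3)$. We call these regular or singular according to the vertex from which they came. A regular vertex of $\Gamma$ has degree $2$ and joins two opposite edges. Therefore, the connected components of $\Gamma$ with no singular vertices are exactly the railroads.

The permutation $\rho$ is a rotation system for $\Gamma$. It embeds each component $K$ of $\Gamma$ in a closed oriented surface whose faces are the shorelines in $K$. Let $g(K)$ be the genus of this surface, and let $f(K)$ be the number of faces. Euler's formula says that
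\begin{equation}\label{eq:euler}
\frac{f(K)}{2}=1-g(K)+\sum_{u\in K}\frac{\deg(u)-2}{4},
\end{equation}
where the sum is over the vertices of $K$. Regular vertices contribute $0$ to this sum.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $K$ is a railroad, then $f(K)/2=1$. Suppose $K$ is any other component. Let $\varepsilon(u)=1$ if $\deg(u)$ is even and $\varepsilon(u)=1/2$ if $\deg(u)$ is odd. The component $K$ has a singular vertex, and it has an even number of vertices of odd degree, all of which are singular. Hence, the sum of $\varepsilon(u)$ over the singular vertices of $K$ is at least $1$. It follows from \eqref{eq:euler} that
\[\frac{f(K)}{2}\leq\sum_{\substack{u\in K\\ u\text{ singular}}}\left(\frac{\deg(u)-2}{4}+\varepsilon(u)\right).\]
The summand is $\deg(u)/4$ when $\deg(u)$ is odd and $\deg(u)/4+1/2$ when $\deg(u)$ is even. Since $d/\gcd(d,3)$ has the same parity as $d$, the vertices of $\Gamma$ that come from one singular vertex of $T$ of degree $d$ contribute $\mu(d)$ in total. Now sum over all components and apply Lemma~\ref{lem:shore}.
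\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:15}]
We have $\rail(G)=0$, $p_5=12$, and $\mu(5)=5/4$.
\end{proof}

Since $4\mu(3)=3$ and $6\mu(4)=9$, Theorem~\ref{thm:general} also recovers the upper bounds of \cite{DD} for polyhedra $3_n$ and $4_n$. For a tight fullerene, \eqref{eq:euler} gives the exact formula
\begin{equation}\label{eq:exact}
\zig(G)=9+\sum_K(1-g(K)).
\end{equation}
In particular, $\zig(G)=15$ if and only if $\Gamma$ has six components, each of genus $0$.

\section{Two Constructions}\label{sec:constructions}

\subsection{Nine Zigzags}
Let $\zeta=e^{i\pi/3}$ and $\omega=\zeta^2$. We identify the vertices of the triangular grid with $\mathbb Z[\zeta]$. For real $x$ and $y$, the \dfn{height} of $x+y\zeta$ is $\hgt(x+y\zeta)=y$. Note that
\[\omega(x+y\zeta)=-(x+y)+x\zeta\quad\text{and}\quad|x+y\zeta|^2=x^2+xy+y^2.\]
We will first build a threefold cover of the desired triangulation, in which all of the trajectories become horizontal.

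Let $\Delta$ be the equilateral triangle with vertices
\[w_0=11+9\zeta,\qquad w_1=\omega w_0=-20+11\zeta,\qquad w_2=\omega^2w_0=9-20\zeta\]
and sides $s_k=[w_k,w_{k+1}]$, with indices modulo $3$. Let $\Delta'$ be a separate copy of $-\Delta$. Let $H$ and $H'$ be the regular hexagons centered at $0$ that have $1+7\zeta$ and $4+4\zeta$, respectively, as a vertex. Their squared circumradii are $57$ and $48$, while the squared inradius of $\Delta$ is $301/4$. Hence, $H$ lies in the interior of $\Delta$, and $H'$ lies in the interior of $\Delta'$. See Figure~\ref{fig:pieces}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x={(0.15cm,0cm)},y={(0.075cm,0.13cm)},font=\scriptsize]
\filldraw[fill=blue!12] (11,9)--(-20,11)--(9,-20)--cycle;
\filldraw[fill=white] (1,7)--(-7,8)--(-8,1)--(-1,-7)--(7,-8)--(8,-1)--cycle;
\node[right] at (11,9) {$9$};
\node[left] at (-20,11) {$11$};
\node[below] at (9,-20) {$-20$};
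\node at (0,0) {$H$};
\node[above] at (-4.5,10) {$s_0$};
\node[left] at (-5.5,-4.5) {$s_1$};
\node[right] at (10,-5.5) {$s_2$};
\begin{scope}[xshift=7cm,yshift=-1.1cm]
\filldraw[fill=blue!12] (-11,-9)--(20,-11)--(-9,20)--cycle;
\filldraw[fill=white] (4,4)--(-4,8)--(-8,4)--(-4,-4)--(4,-8)--(8,-4)--cycle;
\node[left] at (-11,-9) {$-9$};
\node[right] at (20,-11) {$-11$};
\node[above] at (-9,20) {$20$};
\node at (0,0) {$H'$};
\node[below] at (4.5,-10) {$-s_0$};
\node[right] at (5.5,4.5) {$-s_1$};
\node[left] at (-10,5.5) {$-s_2$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The triangles $\Delta$ and $\Delta'$ with their hexagonal holes. The corners are labeled by their heights. A cylinder joins $s_k$ to $-s_k$ for each $k$.}\label{fig:pieces}
\end{figure}

Fix $t\geq 0$, and let $\tau_k=\omega^k(7+(13+58t)\zeta)$. This vector points out of $\Delta$ across $s_k$. Form a closed surface $X$ as follows.
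\begin{itemize}
\item Remove the interiors of $H$ and $H'$, and glue the opposite sides of each hole by translations.
\item Attach the parallelogram $s_k+[0,1]\tau_k$ to $\Delta$ along $s_k$, and make it a cylinder by gluing its two sides that are parallel to $\tau_k$.
\item Glue the side $s_k+\tau_k$ to the side $-s_k$ of $\Delta'$ by the translation $z\mapsto z-\tau_k+w_{k+2}$.
\end{itemize}
All of the gluings are translations by elements of $\mathbb Z[\zeta]$, so the grid induces a triangulation of $X$. Multiplication by $\omega$ respects the gluings and defines an automorphism $\sigma$ of $X$ of order $3$. Let $T=X/\sigma$.

\begin{lemma}\label{lem:polyhedron}
The triangulation $T$ is dual to a polyhedron $4_n$ with $n=1226+3596t$.
\end{lemma}

\begin{proof}
The corners of $\Delta$ become one point of $X$, with total angle $3\cdot 60^\circ+3\cdot180^\circ=720^\circ$. The same is true for $\Delta'$. The corners of each hexagon become two points, each with total angle $3\cdot240^\circ=720^\circ$. These six points are precisely the fixed points of $\sigma$, and $X$ is flat elsewhere. Thus, $T$ is a triangulated closed connected oriented surface with six vertices of degree $4$ and all other vertices of degree $6$. By Euler's formula, it is a sphere.

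Measured in grid triangles, $\Delta$ and $\Delta'$ each have area $903$, the holes have areas $342$ and $288$, and each parallelogram has area $834+3596t$. Hence, the number of triangles of $T$ is
\[\tfrac13(2\cdot903-342-288)+834+3596t=1226+3596t.\]

To see that the dual is $3$-connected, it suffices to show that $T$ has no loops or multiple edges. Since all degrees are even, the vertices of $T$ have a proper $3$-coloring, so there are no loops. Suppose two edges have the same endpoints $x$ and $y$. They bound two discs. The colors of the neighbors of a vertex alternate around it, so each disc has $2$ or $4$ triangles at each of its corners, and one of the discs has $2$ triangles at $x$.

Among all discs bounded by two edges and having $2$ triangles at some corner, choose one with the fewest triangles, and call that corner $x$ and the other corner $y$. The two triangles at $x$ have the same third vertex $z$. Their sides joining $y$ to $z$ are distinct because $\deg(z)\neq 2$. Removing these two triangles leaves a smaller disc bounded by two edges, and it has $2$ triangles at $y$. This is a contradiction.
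\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:9}]
Each midline of $T$ has exactly one horizontal lift to $X$, and the horizontal lifts of consecutive midlines of a trajectory are consecutive. Therefore, trajectories of $T$ correspond bijectively to horizontal trajectories of $X$.

Follow a horizontal beam to the right. It enters $\Delta$ through $s_1$, jumps across $H$ if it meets $H$, and leaves through $s_0$ or $s_2$. It then crosses a cylinder, enters $\Delta'$, and jumps across $H'$ if it meets $H'$. Finally, it leaves through $-s_1$ and crosses the remaining cylinder to return to $s_1$. Every horizontal beam goes through these stages, since no cylinder has a horizontal boundary.

Give the label $y$ to a beam at height $y+\frac12$. The beams crossing $s_1$ have labels $-20,\ldots,10$, and the horizontal trajectories correspond to the cycles of the first-return permutation $\pi$ of these labels. We have $\pi=\varphi_4\circ\varphi_3\circ\varphi_2\circ\varphi_1$, where the four maps record the four stages.

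In counterclockwise order, the vertices of $H$ have heights $7,8,1,-7,-8,-1$, and those of $H'$ have heights $4,8,4,-4,-8,-4$. The two jumps are therefore
\[\varphi_1(y)=\begin{cases}7&\text{if }y=-8,\\ y+6&\text{if }-7\leq y\leq0,\\ y-9&\text{if }1\leq y\leq 7,\\ y&\text{otherwise,}\end{cases}\qquad\quad
\varphi_3(y)=\begin{cases}y+12&\text{if }-8\leq y\leq-5,\\ y-12&\text{if }4\leq y\leq7,\\ y&\text{otherwise.}\end{cases}\]
Passing from $s_k$ to $-s_k$ changes height by $\hgt(w_{k+2})-\hgt(\tau_k)$, modulo the difference between the heights of the endpoints of $s_k$. The heights of $\tau_0,\tau_1,\tau_2$ are $13+58t$, $7$, and $-20-58t$. For $k=0,1,2$, the changes are thus $1$ modulo $2$, $2$ modulo $31$, and $2$ modulo $29$, respectively. The cylinder with $k=1$ is crossed from $-s_1$ to $s_1$, so
\[\varphi_2(y)=\begin{cases}y+31&\text{if }-20\leq y\leq-12,\\ y+2&\text{if }-11\leq y\leq 8,\\ -10&\text{if }y=9,\\ -11&\text{if }y=10,\end{cases}\qquad\quad
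\varphi_4(y)=\begin{cases}y-2&\text{if }-11\leq y\leq12,\\ y-33&\text{if }13\leq y\leq19.\end{cases}\]
Composing these maps, we find that
\begin{align*}
\pi={}&(-20,9,-12,-14,-16,-18)\,(-19,10,-13,-15,-17)\,(-11)\,(-10,2,5,-4)\\
&(-9,3,-6,0,6,-3)\,(-8,7,-2)\,(-7,-1)\,(-5,1,4)\,(8).
\end{align*}
Hence, there are exactly $9$ zigzags.

A railroad would lift to a closed horizontal grid line in $X$ that avoids the six singular points. Let $C$ be the set of heights at which this line crosses $s_1$. The beams just above and just below the line would show that both $C$ and $C-1$ are underlying sets of cycles of $\pi$. These would be distinct cycles of the same length whose minima differ by $1$. However, the only pairs of cycles of equal length have minima $\{-20,-9\}$, $\{-8,-5\}$, and $\{-11,8\}$. Thus, the polyhedron in Lemma~\ref{lem:polyhedron} is tight.
\end{proof}

\subsection{Tight Fullerenes of Every Size}
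The fullerenes that we use next are the familiar $(5,1)$-nanotubes.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The dodecahedron handles $n=20$. For $n\geq24$, let $N=n/2+2\geq14$. The triangles
\[\{i,i+1,i+6\}\quad\text{and}\quad\{i,i+5,i+6\}\qquad(2\leq i\leq N-7)\]
form an annulus bounded by the cycles $(2,3,\ldots,7)$ and $(N-6,\ldots,N-1)$. Fill the first cycle with the triangles
\[\{1,2,3\},\ \{1,3,4\},\ \{1,4,5\},\ \{1,5,6\},\ \{1,2,6\},\ \{2,6,7\},\]
and fill the second with their images under $i\mapsto N+1-i$. The result is a simplicial sphere that is symmetric under this involution. The vertices $1,2,3,4,5,7$ and their images have degree $5$, and the other vertices have degree $6$. Its dual is therefore a fullerene with $2N-4=n$ vertices.

The neighbors of $6$, in cyclic order, are $1,5,11,12,7,2$. Each opposite pair includes a vertex of degree $5$, so no railroad passes through $6$. By symmetry, none passes through $N-5$. If $8\leq i\leq N-7$, then the neighbors of $i$ in cyclic order are
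\[i+1,\quad i+6,\quad i+5,\quad i-1,\quad i-6,\quad i-5.\]
A straight path through such vertices is a nonconstant arithmetic progression, so it cannot close up.
\end{proof}

\section{Chords of a Simple Trajectory}\label{sec:simple}

Throughout this section, $G$ is a tight fullerene all of whose zigzags are simple, and $T$ is its dual. Suppose a disc in $T$ is bounded by arcs of trajectories and has interior angles $\theta_1,\ldots,\theta_m$. Adding up the turning along its boundary shows that the number of singular vertices in the disc is
\begin{equation}\label{eq:GB}
6-\sum_{i=1}^m\frac{180^\circ-\theta_i}{60^\circ}.
\end{equation}
This is the Gauss--Bonnet formula; it appears in \cite[Section~2]{DD} as the local Euler formula.

Let $Z$ be a trajectory, and let $D$ be one of the two discs that it bounds. By \eqref{eq:GB}, $D$ contains $6$ singular vertices. A \dfn{chord} of $D$ is a connected component of the intersection of $D$ with another trajectory. Each edge midpoint on $Z$ is an endpoint of exactly one chord. A chord cuts $D$ into two \dfn{lenses}, and a lens with angles $\theta$ and $\theta'$ contains $(\theta+\theta')/60^\circ\in\{2,3,4\}$ singular vertices. We call the chord \dfn{balanced} if each lens contains $3$.

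\begin{lemma}\label{lem:pair}
Let $\beta$ be a balanced chord of $D$. Let $x$ and $x'$ be consecutive edge midpoints on $Z$, and let $\delta$ and $\delta'$ be the chords ending at $x$ and $x'$. Suppose that $\delta$ and $\delta'$ are disjoint from $\beta$ and that each makes an angle of $120^\circ$ with the segment $[x,x']$. Then $\delta$ or $\delta'$ is balanced.
\end{lemma}

\begin{proof}
Let $E$ be the lens of $\beta$ that contains $[x,x']$. Let $L$ and $L'$ be the lenses of $\delta$ and $\delta'$ that do not contain $\beta$. Both lie in $E$, which contains only $3$ singular vertices. Suppose neither chord is balanced. Then each of $L$ and $L'$ contains $2$ singular vertices and has two $60^\circ$ angles. In particular, neither contains the segment $[x,x']$, and $\delta\neq\delta'$.

If $\delta$ and $\delta'$ are disjoint, then so are $L$ and $L'$, and $E$ contains at least $4$ singular vertices. Otherwise, follow $\delta'$ from $x'$ until it first meets $\delta$. This arc, an arc of $\delta$, and $[x,x']$ bound a triangle in $E$ whose interior is disjoint from $L$. Two angles of the triangle are $120^\circ$, and the third is at least $60^\circ$. By \eqref{eq:GB}, the triangle contains at least $2$ singular vertices, so again $E$ contains at least $4$. Both cases are impossible.
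\end{proof}

Our next task is to find a large flat region with a singular vertex at one corner. We use the coordinates $(i,j)$ for the point $i+j\omega$ of the plane. The grid lines are then the lines on which $i$, $j$, or $i-j$ is a constant integer, and beams travel along the lines on which one of these is a constant half-integer.

A \dfn{chart} is a map from a grid polygon to $T$ that sends triangles isometrically onto triangles and is a local isometry on the interior. It need not be injective. A grid point is called regular or singular according to its image. A \dfn{strand} is a line segment in the polygon that follows midlines; its image lies on a trajectory. We will use the following consequence of tightness.
\begin{itemize}
\item[$(*)$] A chart cannot look the same, up to translation, near the two ends of a segment of a grid line all of whose grid points are regular.
\end{itemize}
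Indeed, the image of such a segment would trace out a railroad.

\begin{lemma}\label{lem:rhombus}
If $G$ has more than $10^9$ vertices, then there is a chart on the rhombus $\Pi=\{0\leq i,j\leq200\}$ whose only singular grid point is the origin.
\end{lemma}

\begin{proof}
For a vertex $v$ of $T$, let $R(v)$ be the graph distance from $v$ to the set of singular vertices. If $R(v)>0$, then by adding one ring of triangles at a time we obtain a chart on a regular grid hexagon of side length $R(v)$ that sends the center to $v$. Its interior grid points are regular, and some boundary grid point is singular.

It follows that $v$ can be reached from a singular vertex by choosing one of its $5$ edges, walking $a\geq1$ steps straight, turning left by $60^\circ$, and walking $b\geq0$ more steps. Here $a+b=R(v)$, and all vertices after the first are regular. Hence, at most $12+60\binom{4001}{2}<5\cdot10^8$ vertices satisfy $R(v)\leq4000$. Since $T$ has more than $5\cdot10^8$ vertices, we can choose $v$ with $R(v)>4000$. Consider its hexagon.

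If all singular points of the hexagon are corners, then we place $\Pi$ at a singular corner. Otherwise, some side $s$ has a singular point in its relative interior. We claim that distinct singular points $y,y'$ in the relative interior of $s$ have distinct images. Suppose they have the same image $p$. The strand running beside $s$ passes through three consecutive triangles around $p$ at $y$, and it does so again at $y'$.

If the two triples are different, then they share a triangle because $p$ has degree $5$. The strand uses two different midlines of this triangle, so its trajectory crosses itself. If the triples are the same, then the chart looks the same near $y$ and $y'$, and the next grid line parallel to $s$ violates $(*)$. This proves the claim.

Thus, at most $12$ singular points lie in the relative interior of $s$. They cut $s$ into intervals, one of which has length greater than $4000/13>200$. This interval has a singular endpoint $y$ that is not a corner of the hexagon. Place $\Pi$, reflected if necessary, with its origin at $y$ and with one side along this interval. The rest of $\Pi$ lies in the interior of the hexagon.
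\end{proof}

We now have what we need to force a trajectory to cross itself.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose $G$ has more than $10^9$ vertices, and take the chart from Lemma~\ref{lem:rhombus}. Extend it by one row of triangles across each of the two sides of $\Pi$ that contain the origin. Let $A$ be the strand $j=-\frac12$ and $B$ the strand $i=-\frac12$ in these rows. The image of the origin has five triangles around it. Two come from $\Pi$, and a single beam passes through the other three, joining $A$ to $B$. Thus, $A$ and $B$ lie on the same trajectory $W$.

For $1\leq k\leq31$, let $S_k$ be the strand $j=k-\frac12$. By Theorem~\ref{thm:15}, some trajectory $Z$ contains at least three of these strands. Let $S_a,S_b,S_c$, with $a<b<c$, be the first three that lie on $Z$. They cross $B$, so $Z\neq W$. Consider the region
\[\Omega=\left\{-\tfrac12\leq i\leq160,\ 0\leq j\leq c-\tfrac12\right\}\cup\left\{1\leq i\leq160,\ -\tfrac12\leq j\leq0\right\}.\]
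Every nonhorizontal strand meeting $\Omega$ can be continued upward within the chart until it crosses $S_c$, so it does not lie on $Z$. Hence, the only points of $\Omega$ that map to $Z$ are those on $S_a$, $S_b$, and $S_c$.

Let $D$ be the disc bounded by $Z$ that contains the image of the part of $\Omega$ below $S_a$. Then $D$ also contains the image of the part between $S_b$ and $S_c$. The portion of $B$ between $S_b$ and $S_c$ therefore gives a chord $\beta\subseteq W$ of $D$. It is balanced because $S_b$ and $S_c$ are parallel. Its length is at most $30$, so it has at most $59$ edge midpoints in its relative interior. Consequently, at most $60$ chords meet $\beta$, including $\beta$ itself, and they have at most $120$ endpoints.

For each integer $m$ with $32\leq m\leq159$, consider the pair of consecutive edge midpoints
\[x_m=\left(m,\,a-\tfrac12\right)\quad\text{and}\quad x_m'=\left(m+\tfrac12,\,a-\tfrac12\right)\]
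on $S_a$. These $256$ points have distinct images. Otherwise, since $Z$ is simple, $S_a$ would run all the way around $Z$, and the grid line $j=a$ would violate $(*)$. There are $128$ pairs, so for some $m$, the chords ending at $x_m$ and $x_m'$ are both disjoint from $\beta$.

These chords head downward along the lines $i-j=m-a+\frac12$ and $i=m+\frac12$. Each makes an angle of $120^\circ$ with $[x_m,x'_m]$, and each crosses $A$ within $\Omega$. By Lemma~\ref{lem:pair}, one of them is balanced; call it $\delta$.

The part $Q$ of $D$ between $\beta$ and $\delta$ contains $6-3-3=0$ singular vertices. It is a flat disc with four straight sides and four convex corners, so it is isometric to a convex Euclidean quadrilateral. Because $\delta$ is balanced, the angles of $Q$ at the endpoints of $\delta$ sum to $180^\circ$. Hence, the two sides of $Q$ that lie on $Z$ are parallel.

The strand $A$ is parallel to $S_a$, so $W$ crosses $\delta$ in the direction of these two sides. Following $W$ from this crossing into $Q$, we must reach the opposite side $\beta$ and cross it. Since $\beta\subseteq W$, the trajectory $W$ crosses itself. This is a contradiction.
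\end{proof}

\section{Remaining Questions}\label{sec:conclusion}

\subsection{The List of Nine}
Theorem~\ref{thm:finite} leaves the conjecture of Deza and Dutour open in the range $200<n\leq10^9$. We did not optimize the constant, but the pigeonhole step alone uses $31$ parallel strands, so this argument is unlikely to get near $200$. A finer analysis of disjoint chords belonging to one trajectory might close the gap.

\subsection{Extremal Polyhedra}
What is the smallest $n$ for which a tight polyhedron $4_n$ has $9$ zigzags? We have no reason to think that it is $1226$. For fullerenes, \eqref{eq:exact} shows that $15$ zigzags force the pentagons to fall into six pairs, with all five straight paths from each pentagon ending at its partner. It would be interesting to classify the fullerenes with this property.

\subsection{Other Face Sizes}
Theorem~\ref{thm:general} is sharp for each of the three families $3_n$, $4_n$, and $5_n$. For which other prescribed numbers $p_d$ with $d\neq6$ is it attained by a tight cubic plane graph?

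\begin{thebibliography}{99}

\bibitem{AP} A. Akopyan and A. Petrunin, Long geodesics on convex surfaces. \emph{Math. Intelligencer} \textbf{40} (2018). arXiv:1702.05172.

\bibitem{DJ} C. Defant and P. Jiradilok, Triangular-grid billiards and plabic graphs. arXiv:2202.06943.

\bibitem{DD} M. Deza and M. Dutour, Zigzag structures of simple two-faced polyhedra. \emph{Combin. Probab. Comput.} \textbf{14} (2005), 31--57. Section and table numbers refer to arXiv:math/0212352.

\bibitem{DDF} M. Deza, M. Dutour, and P. W. Fowler, Zigzags, railroads, and knots in fullerenes. \emph{J. Chem. Inf. Comput. Sci.} \textbf{44} (2004), 1282--1293.

\bibitem{DDS} M. Deza, M. Dutour Sikiri\'c, and M. Shtogrin, \emph{Geometric Structure of Chemistry-Relevant Graphs: Zigzags and Central Circuits}. Springer, 2015.

\bibitem{GL} L. Green and S. Li, Polyhedra with hexagonal and triangular faces and three faces around each vertex. arXiv:2306.15820.

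\bibitem{GM} B. Gr\"unbaum and T. S. Motzkin, The number of hexagons and the simplicity of geodesics on certain polyhedra. \emph{Canad. J. Math.} \textbf{15} (1963), 744--751.

\bibitem{Naveh} Y. Naveh, Tight upper bounds on the number of invariant components on translation surfaces. \emph{Israel J. Math.} \textbf{165} (2008), 211--231.

\bibitem{Postnikov} A. Postnikov, Total positivity, Grassmannians, and networks. arXiv:math/0609764.

\bibitem{Protasov} V. Yu. Protasov, On the number of closed geodesics on a polyhedron. \emph{Russian Math. Surveys} \textbf{63} (2008).

\bibitem{Thurston} W. P. Thurston, Shapes of polyhedra and triangulations of the sphere. \emph{Geom. Topol. Monogr.} \textbf{1} (1998), 511--549.

\bibitem{Zhu} H. Zhu, The maximum number of cycles in a triangular-grid billiards system with a given perimeter. arXiv:2309.00100.

\end{thebibliography}

\end{document}
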